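\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\db}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{Bounded Point Evaluations For Polynomial And Rational Modules By The Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\C$ be compact. L.~Yang proved that if $K$ fills a disk up to a set of small analytic capacity, then the leading coefficient of $p_0+p_1\bar z+\dots+p_N\bar z^N$ is controlled on the concentric half disk by the size of this function on $K$. He deduced that the modules generated by $\bar z,\dots,\bar z^N$ have analytic bounded point evaluations at the nonpeak points of $R(K)$, and that the uniformly closed module contains $A(K)$ only when $A(K)=R(K)$. We give a short proof of these theorems that uses neither Thomson's coloring scheme nor Tolsa's semiadditivity theorem. The capacity threshold may be any number less than $1/8$, for every $N$, and no number greater than $1/8$ will do.
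\end{abstract}

\section{Introduction}

Throughout, $K$ is a compact subset of $\C$, $\|\cdot\|_K$ is the supremum norm on $K$, and $dA$ is area measure. We write $B(\lambda,\delta)$ for an open disk, $\D=B(0,1)$, and $\C_\infty$ for the Riemann sphere. The algebra $R(K)$ is the uniform closure on $K$ of the rational functions with poles off $K$, and $A(K)$ consists of the functions in $C(K)$ that are analytic on $\Int K$. Given $F_1,\dots,F_N\in C(K)$ and $1\le t<\infty$, put
\[
\begin{aligned}
P^t(1,F_1,\dots,F_N,K)&=\text{the closure of }\Big\{p_0+\sum_{j=1}^N p_jF_j\Big\}\text{ in }L^t(dA|_K),\\
HP(F_1,\dots,F_N,K)&=\text{the closure of }\Big\{r+\sum_{j=1}^N p_jF_j\Big\}\text{ in }C(K),
\end{aligned}
\]
where the $p_j$ are polynomials in $z$ and $r$ is rational with poles off $K$. A point $\lambda_0$ is an \emph{analytic bounded point evaluation} for the first space if $\sum_{j=0}^N|p_j(\lambda)|$ is at most a constant times the norm of $p_0+\sum p_jF_j$, uniformly for $\lambda$ near $\lambda_0$. For the second space the definition is the same, with $\sum_{j=1}^N|p_j(\lambda)|$ and the norm of $r+\sum p_jF_j$.

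The analytic capacity $\gamma(E)$ of a set $E$ is the supremum of $|f'(\infty)|=\lim_{z\to\infty}|zf(z)|$ over all $f$ that are analytic off a compact subset of $E$ and satisfy $|f|\le1$ and $f(\infty)=0$. Requiring also that $f\in C(\C_\infty)$ gives the continuous analytic capacity $\alpha(E)$. The two agree on open sets. For a bounded function $h$ vanishing outside a fixed disk, let
\[
Th(z)=\frac1\pi\int\frac{h(w)}{z-w}\,dA(w).
\]
Then $Th\in C(\C_\infty)$, $Th(\infty)=0$, $\db\, Th=h$ in the sense of distributions, and H\"older's inequality gives
\[
\|Th\|_\infty+|(Th)'(\infty)|\le C\|h\|_{L^3}. \tag{1-1}
\]

\cite{thomson91} showed that the polynomials are either dense in $L^t(\mu)$ or have analytic bounded point evaluations. His tool was a scheme for coloring dyadic squares. \cite{brennan} and \cite{ars} recast the argument by means of the semiadditivity of $\gamma$, proved by \cite{tolsa}. Lemma B of \cite{ars}, which is the case $N=0$ of Theorem \ref{T1} below with an unspecified threshold, remains a basic quoted ingredient in the subject; see \cite{putinar}. \cite{bm} found bounded point evaluations for $P^t(1,K)$ whenever $R(K)\ne C(K)$. \cite{yang17} extended these results to modules. Both of his main theorems rest on the following estimate, which we state in a somewhat stronger form.

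\begin{Theorem}\label{T1}
Let $N\ge0$ and $0<\epsilon<1/8$. There is a constant $C=C(N,\epsilon)$ with the following property. Suppose that $B=B(\lambda_0,\delta)$ satisfies
\[
\gamma(B\setminus K)<\epsilon\delta. \tag{1-2}
\]
Let $P=\sum_{k=0}^Np_k\bar z^k$, where the $p_k$ are analytic near $\bar B$, and let $|\lambda-\lambda_0|\le\delta/2$. Then

(1)
\[
\sum_{i=0}^N\delta^i|\db^iP(\lambda)|\le\frac{C}{\delta^2}\int_{K\cap\bar B}|P|\,dA; \tag{1-3}
\]

(2) for every function $r$ analytic near $K\cap\bar B$,
\[
\sum_{i=1}^N\delta^i|\db^iP(\lambda)|\le C\,\|P+r\|_{K\cap\bar B}. \tag{1-4}
\]
\end{Theorem}

Since $\db^NP=N!\,p_N$, the terms with $i=N$ give Theorem 1 of \cite{yang17}. There the threshold is a small constant $\epsilon_N$ produced by induction.

Call a function \emph{polyanalytic} on a disk if some power of $\db$ annihilates it there. Equivalently, it is a polynomial in $\bar z$ with analytic coefficients. Yang's first main theorem is as follows.

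\begin{Theorem}\label{T2}
Let $\lambda_0\in K$ be a nonpeak point for $R(K)$, and let $1\le t<\infty$. Suppose that $F_1,\dots,F_N$ are continuous on $\C$ and polyanalytic near $\lambda_0$, and that
\[
\det[\db^iF_j(\lambda_0)]_{i,j=1}^N\ne0.
\]
Then $\lambda_0$ is an analytic bounded point evaluation for both $P^t(1,F_1,\dots,F_N,K)$ and $HP(F_1,\dots,F_N,K)$. This applies in particular to $F_j=\bar z^j$.
\end{Theorem}

His second main theorem concerns uniform approximation. For the single generator $\bar z$ it goes back to \cite{thomson93} and \cite{yang95}.

\begin{Theorem}\label{T3}
Let $q_1,\dots,q_N$ be polynomials in $z$ and $\bar z$. If $A(K)\subset HP(q_1,\dots,q_N,K)$, then $A(K)=R(K)$. Moreover, $HP(q_1,\dots,q_N,K)=C(K)$ only if $R(K)=C(K)$.
\end{Theorem}

The proof of Theorem \ref{T1} in \cite{yang17} runs a modified coloring scheme for each $N$. If the scheme stops, it applies Tolsa's theorem and Vitushkin's matching of Laurent coefficients. If not, it sweeps a representing measure across infinitely many barriers. Our argument is direct. If the coefficients of $P$ are very large at $\lambda$, the maximum principle yields a path to the boundary along which they are large and of locally constant size, apart from a few short gaps. The gaps cost almost no capacity, so there is a bounded function with singularities on the rest of the path and with a substantial derivative at $\infty$. Because $P$ is large there but small on $K$, these singularities can be moved off $K$. This contradicts (1-2). Beyond basic function theory, we need only two classical inequalities for univalent functions.

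Several of the ideas have precedents. A path with summable gaps occurs in the terminating case of the scheme of \cite{thomson91}. Passing to a nearby point where a subharmonic function doubles is the device of \cite{domar}. Cutting off and then correcting by $T$ is the localization method of \cite{vitushkin}, and damping by an outer function is a standard technique. Lemma \ref{gaps} follows, with a worse constant, from Tolsa's theorem, and as stated from the recent subadditivity results of \cite{zhong} and \cite{sarkar}. We prove it directly and use none of these three results.

Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section 3 that of Theorem \ref{T3}.

\section{Bounded Point Evaluations}

We use the radii
\[
s_k=k^{-9},\qquad k\ge2.
\]
What matters is that they are small enough for the next lemma, while every power of $1/s_k$ grows more slowly than any exponential in $k$.

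We recall two facts. First, let $X$ be a continuum with more than one point, and let $\Omega$ be the component of $\C_\infty\setminus X$ containing $\infty$. There is a conformal map $\Phi:\D\to\Omega$ with $\Phi(w)=\kappa/w+O(1)$ at $0$, where $\kappa=\gamma(X)\ge\frac14\operatorname{diam}X$ \citep[Sections VIII.1--2]{gamelin}. Second, let $S$ be univalent on $\D$ with $S(0)=0$ and $S'(0)=1$. Prawitz's inequality and Koebe's bound $|S(w)|\le|w|(1-|w|)^{-2}$ \citep[Theorems 2.22 and 2.6]{duren} give, for $0<t<1$,
\[
\frac1{2\pi}\int_0^{2\pi}|S(te^{i\vartheta})|^{1/3}d\vartheta
\le\frac13\int_0^t\max_{|w|=x}|S(w)|^{1/3}\frac{dx}x
\le\frac13\int_0^1\frac{dx}{x^{2/3}(1-x)^{2/3}}<\infty. \tag{2-1}
\]

\begin{Lemma}\label{gaps}
Let $X\subset\D$ be a continuum of diameter at least $d>0$, let $m\ge2$, and let $b_m,\dots,b_l$ be a finite, possibly empty, list of points of $X$. Then
\[
\gamma\Big(X\setminus\bigcup_{k=m}^lB(b_k,2s_k)\Big)\ge\frac d4-\eta_m,
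\]
where $\eta_m$ depends only on $m$ and $d$, and $\eta_m\to0$ as $m\to\infty$.
\end{Lemma}

\begin{proof}
Constants in this proof depend only on $d$. Take $\Omega$, $\Phi$ and $\kappa\ge d/4$ as above. By (2-1), applied to the functions $\kappa/(\Phi-b_k)$, the subharmonic function
\[
\sum_{k=m}^lk^{-2}|\Phi-b_k|^{-1/3}
\]
has mean at most $C/m$ on every circle $|w|=t<1$. It therefore has a harmonic majorant $v\ge0$ on $\D$ with $v(0)\le C/m$. With $\tilde v$ a harmonic conjugate of $v$, define
\[
g(\Phi(w))=w\,e^{-v(w)-i\tilde v(w)}\quad(w\in\D),\qquad g=0\ \text{ off }\Omega.
\]
Then $g$ is analytic off $X$, $|g|\le1$, $g(\infty)=0$, and $|g'(\infty)|\ge\frac d4e^{-C/m}$. On $B(b_k,4s_k)$ we have
\[
|g|\le\exp\big(-k^{-2}(4s_k)^{-1/3}\big)\le e^{-k/2}.
\]

Choose smooth functions $0\le\psi_k\le1$ with $\psi_k=0$ on $B(b_k,2s_k)$, $\psi_k=1$ off $B(b_k,4s_k)$, and $|\db\psi_k|\le C/s_k$. Put $\psi=\prod\psi_k$. Then $g\,\db\psi$ vanishes outside $B(0,2)$, and
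\[
|g\,\db\psi|\le C\sum_{k\ge m}k^9e^{-k/2}=o(1)\qquad(m\to\infty).
\]
The function $f=g\psi-T(g\,\db\psi)$ is analytic off $X$. It is also analytic on each $B(b_k,2s_k)$, where $\psi=0$. Finally $f(\infty)=0$, and (1-1) gives $|f|\le1+o(1)$ and $|f'(\infty)|\ge d/4-o(1)$.
\end{proof}

Fix $\rho\in(1/2,1)$. For a bounded continuous subharmonic function $u$ on $\D$, set
\[
E_k=\{z\in\D:u(z)>2^k\},\qquad
Y_k=\{z\in\bar E_k:\ |z|\le\rho,\ \dist(z,E_{k+1})\ge s_k\}, \tag{2-2}
\]
with $\dist(z,\emptyset)=\infty$. The sets $Y_k$ are compact, and they are empty for large $k$.

\begin{Lemma}\label{path}
If $m\ge2$ and $u(\lambda)>2^m$ for some $|\lambda|\le1/2$, then
\[
\gamma\Big(\bigcup_{k\ge m}Y_k\Big)\ge\frac{\rho-1/2}4-\eta_m,
\]
where $\eta_m$ is given by Lemma \ref{gaps} with $d=\rho-1/2$.
\end{Lemma}

\begin{proof}
We build a path starting at $a_m=\lambda$. Suppose it has reached a point $a_k\in E_k$. If $|a_k|\ge\rho$, stop. Otherwise, by the maximum principle, the component of $E_k$ containing $a_k$ is not contained in $B(0,\rho)$. So there is a path in $E_k\cap\bar B(0,\rho)$ from $a_k$ to the circle $|z|=\rho$. If it lies in $Y_k$, follow it to its end and stop. If not, follow it to the first point $b_k$ with $\dist(b_k,E_{k+1})\le s_k$, and then go along a segment to a point $a_{k+1}\in E_{k+1}\cap B(b_k,2s_k)$.

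The process ends because $u$ is bounded. The resulting path $X\subset\D$ has diameter at least $\rho-1/2$, and its points outside the disks $B(b_k,2s_k)$ belong to $\bigcup_{k\ge m}Y_k$. Now apply Lemma \ref{gaps}.
\end{proof}

Next let $K\subset\bar\D$ and $U=\D\setminus K$. The following seminorm measures the cost of moving singularities into $U$. For $h\in C_c^\infty(\D)$, put
\[
[h]=\inf\big\{\|e\|_\infty:\ e\in C(\C_\infty),\ e(\infty)=0,\ \db e=h\text{ in a neighborhood of }\C\setminus U\big\}.
\]
For $h,v\in C_c^\infty(\D)$ we have
\[
[h]\le C\|h\|_{L^3(K)},\qquad[\db v]\le\|v\|_K, \tag{2-3}
\]
with $C$ absolute. To see this, take $e=T(\zeta h)$ and $e=\zeta v$ respectively, where $0\le\zeta\le1$ is a smooth function equal to $1$ near $K$, and let the support of $\zeta$ shrink to $K$.

Below, $\|\cdot\|_{C^j}$ is the largest supremum norm of a partial derivative of order at most $j$.

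\begin{Lemma}\label{move}
Let $V\subset\D$ be open, $H\in C^\infty(V)$, $M\ge1$ and $0<\eta\le1$. Suppose that $\|H\|_{C^{2N+1}}\le M$ and $\sum_{j=0}^N|\db^jH|^2\ge1/M$ on $V$, and that
\[
[\varphi H]\le M\eta\|\varphi\|_{C^1}\qquad\text{for all }\varphi\in C_c^\infty(V). \tag{2-4}
\]
Then $[\varphi]\le CM^A\eta^\sigma\|\varphi\|_{C^{N+1}}$ for all $\varphi\in C_c^\infty(V)$, where $C,A,\sigma>0$ depend only on $N$.
\end{Lemma}

\begin{proof}
We let $C$ and $A$ increase from line to line, and show that for $0\le j\le N$ there is $\sigma_j>0$ with
\[
[\varphi\,\db^jH]\le CM^A\eta^{\sigma_j}\|\varphi\|_{C^{j+1}},\qquad\varphi\in C_c^\infty(V). \tag{2-5}
\]
For $j=0$ this is (2-4). Assume it for some $j<N$. Put $w=\db^jH$ and $\theta=(1+|w/\tau|^2)^{-1}$, where $0<\tau\le1$. Since $1-\theta=\tau^{-2}\theta w\bar w$,
\[
\varphi\,\db w=\db(\varphi\theta w)+\varphi_1w,\qquad
\varphi_1=\tau^{-2}\varphi\theta\bar w\,\db w-\db(\varphi\theta).
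\]
We have $|\theta w|\le\tau$. By the chain rule, $\|\theta\|_{C^l}\le C(M/\tau)^l$ for $l\le j+2$, so $\|\varphi_1\|_{C^{j+1}}\le CM^A\tau^{-j-3}\|\varphi\|_{C^{j+2}}$. Using (2-3) for the first term and (2-5) for the second, we obtain
\[
[\varphi\,\db w]\le\big(\tau+CM^A\eta^{\sigma_j}\tau^{-j-3}\big)\|\varphi\|_{C^{j+2}}.
\]
The choice $\tau=\eta^{\sigma_{j+1}}$, with $\sigma_{j+1}=\sigma_j/(j+4)$, gives (2-5) for $j+1$.

Finally, write
\[
\varphi=\sum_{j=0}^N\frac{\varphi\,\overline{\db^jH}}{\sum_{i=0}^N|\db^iH|^2}\;\db^jH.
\]
Each fraction has $C^{N+1}$ norm at most $CM^A\|\varphi\|_{C^{N+1}}$, so (2-5) proves the lemma with $\sigma=\sigma_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We prove both parts together. The constants $C$ and $A$ depend only on $N$. After an affine change of variable we may assume that $B=\D$, and we may replace $K$ by $K\cap\bar\D$. By homogeneity it suffices to bound the left sides of (1-3) and (1-4) when
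\[
\int_K|P|\,dA\le1\quad\text{in case (1)},\qquad\|P+r\|_K\le1\quad\text{in case (2)}.
\]
Let $G=P$ in case (1) and $G=\db P$ in case (2). Write $G=\sum_{j=0}^Ng_j\bar z^j$ with $g_j$ analytic near $\bar\D$, and put $u=\max_j|g_j|$. This function is bounded, continuous and subharmonic on $\D$. The derivatives $\db^jG$ are obtained from the $g_j$ by a triangular matrix with bounded entries and diagonal $0!,\dots,N!$. Hence
\[
C^{-1}u\le\sum_{j=0}^N|\db^jG|\le Cu\quad\text{on }\D. \tag{2-6}
\]
So we need only bound $u$ on $\bar B(0,1/2)$. Fix $\rho<1$ with $(\rho-1/2)/4>\epsilon$, and suppose that $u(\lambda)>2^m$ for some $|\lambda|\le1/2$, where $m\ge2$ and $s_m<1-\rho$. We show that $m$ is bounded in terms of $N$ and $\epsilon$.

\medskip
\emph{Step 1: one level.} For $k\ge m$, take $Y_k$ from (2-2) and let
\[
V_k=\{z:\dist(z,Y_k)<s_k/8\},\qquad H=2^{-k}G.
\]
If $z\in Y_k$, then $u(z)\ge2^k$, while $u\le2^{k+1}$ on $B(z,s_k)\subset\D$. Cauchy's estimates give $|g_j'|\le2^{k+2}/s_k$ on $B(z,s_k/2)$, so $u\ge2^{k-1}$ on $V_k$. Together with (2-6), they show that on $V_k$
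\[
|H|\le C,\qquad\|H\|_{C^{2N+1}}\le Ck^A,\qquad\sum_{j=0}^N|\db^jH|^2\ge C^{-1}.
\]
Let $\varphi\in C_c^\infty(V_k)$. In case (1), (2-3) gives
\[
[\varphi H]\le C\|\varphi\|_\infty\Big(\int_K|H|\,dA\Big)^{1/3}\le C2^{-k/3}\|\varphi\|_\infty.
\]
In case (2), choose $F\in C^\infty(\C)$ equal to $P+r$ near $K$. Then $\varphi G-\db(\varphi F)=-F\,\db\varphi$ on $K$, so (2-3) gives
\[
[\varphi H]\le2^{-k}\big(\|\varphi F\|_K+C\|F\,\db\varphi\|_{L^3(K)}\big)\le C2^{-k}\|\varphi\|_{C^1}.
\]
In either case Lemma \ref{move} applies with $M=Ck^A$ and $\eta=2^{-k/3}$. Thus
\[
[\varphi]\le Ck^A2^{-\sigma k/3}\|\varphi\|_{C^{N+1}},\qquad\varphi\in C_c^\infty(V_k). \tag{2-7}
\]

\emph{Step 2: summing the levels.} If $l>k$, then $Y_l\subset\bar E_{k+1}$, so $\dist(Y_k,Y_l)\ge s_k$. In particular the $V_k$ are disjoint. Choose $\chi_k\in C_c^\infty(V_k)$ with $0\le\chi_k\le1$, with $\chi_k=1$ within distance $s_k/16$ of $Y_k$, and with $\|\chi_k\|_{C^{N+2}}\le Ck^A$. Let $Y=\bigcup_{k\ge m}Y_k$, a finite union of compact sets. By normal families there is $g$ analytic off $Y$ with $|g|\le1$, $g(\infty)=0$ and $|g'(\infty)|=\gamma(Y)$. Put
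\[
f=\Big(1-\sum_{k\ge m}\chi_k\Big)g,
\]
extended by $0$ on $Y$. Then $f$ is smooth, $|f|\le1$, $f=g$ outside $\D$, and $\db f=-\sum g\,\db\chi_k$. The support of $\db\chi_k$ is at distance at least $s_k/16$ from $Y$, so $\|g\,\db\chi_k\|_{C^{N+1}}\le Ck^A$ by Cauchy's estimates. By (2-7),
\[
[\db f]<\beta_m:=C\sum_{k\ge m}k^A2^{-\sigma k/3}.
\]
Hence there is $e\in C(\C_\infty)$ with $e(\infty)=0$ and $\|e\|_\infty<\beta_m$ such that $f-e$ is analytic off a compact subset of $U=\D\setminus K$. As $e$ is analytic outside $\bar\D$, we have $|e'(\infty)|\le\beta_m$. Now (1-2) and Lemma \ref{path} yield
\[
\epsilon>\gamma(U)\ge\frac{\gamma(Y)-\beta_m}{1+\beta_m}\ge\frac{(\rho-1/2)/4-\eta_m-\beta_m}{1+\beta_m}.
\]
The right side depends only on $m$, $N$ and $\rho$, and tends to $(\rho-1/2)/4>\epsilon$ as $m\to\infty$. Therefore $m$ is bounded in terms of $N$ and $\epsilon$.
\end{proof}

\begin{Remark}
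No $\epsilon>1/8$ is admissible. Let $K$ be $\bar\D$ with a thin open neighborhood of the segment $[1/2,1]$ removed. The segment has capacity $1/8$, so $\gamma(\D\setminus K)<\epsilon$ if the neighborhood is thin enough. Runge's theorem gives polynomials $p_n$ with $\|p_n\|_K\to0$ and $p_n(1/2)\to1$. The functions $p_n\bar z^N$ violate (1-3), and also (1-4) when $N\ge1$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{T2}]
Curtis's criterion \citep[Theorem VIII.4.1]{gamelin} says that $\gamma(B(\lambda_0,\delta)\setminus K)/\delta\to0$ as $\delta\to0$ whenever $\lambda_0$ is a nonpeak point. Choose $B=B(\lambda_0,\delta)$ so small that (1-2) holds with $\epsilon=1/10$, the $F_j$ are polyanalytic near $\bar B$, and the matrix $[\db^iF_j]$ is invertible on $\bar B$. For $P=p_0+\sum p_jF_j$ we have
\[
\db^iP=\sum_{j=1}^Np_j\,\db^iF_j,\qquad1\le i\le N.
\]
It follows that on $\bar B$
\[
\sum_{j=1}^N|p_j|\le C\sum_{i=1}^N|\db^iP|,\qquad|p_0|\le|P|+C\sum_{j=1}^N|p_j|,
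\]
with $C$ independent of the $p_j$. Apply Theorem \ref{T1} with $N$ replaced by a number that is at least $N$ and at least the degree of each $F_j$ in $\bar z$. Part (1) and H\"older's inequality give the assertion for $P^t$. Part (2), with $p_0=0$, gives the assertion for $HP$. For $F_j=\bar z^j$ the determinant equals $1!\,2!\cdots N!$.
\end{proof}

\section{Uniform Rational Approximation}

We use the following form of the theorem of \cite{vitushkin}; see \citet[Theorem VIII.8.2]{gamelin}. If there are constants $c>0$ and $a\ge1$ such that
\[
\alpha(B(z_0,\delta)\setminus\Int K)\le c\,\gamma(B(z_0,a\delta)\setminus K)\qquad\text{for all }z_0\in\C,\ \delta>0, \tag{3-1}
\]
then $A(K)=R(K)$.

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $M\ge1$ at least as large as the degree of each $q_j$ in $\bar z$. Then $A(K)\subset HP(\bar z,\dots,\bar z^M,K)$. We verify (3-1) with $c=10$ and $a=6$. Write $B_j=B(z_0,j\delta)$. The left side of (3-1) is at most $\delta$, so we may assume that
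\[
\gamma(B_6\setminus K)<\delta/10.
\]
Then (1-2) holds with $\epsilon=1/10$ both for $B_6$ and for its subdisk $B'=B(z_0+2\delta,\delta)$.

Let $f\in C(\C_\infty)$ be analytic off a compact subset of $B_1\setminus\Int K$, with $|f|\le1$ and $f(\infty)=0$. Since $f|_K\in A(K)$, there are rational functions $r_n$ with poles off $K$, and polynomials $p_{kn}$, such that
\[
r_n+\sum_{k=1}^Mp_{kn}\bar z^k\to f\quad\text{uniformly on }K.
\]
Apply (1-4) on $B_6$ to differences of terms of this sequence. By the triangular relation between coefficients and $\db$-derivatives, each sequence $(p_{kn})_n$ converges uniformly on $\bar B_3$. Next apply (1-4) on $B'$ with $r=r_n-f$, which is allowed because $f$ is analytic near $\bar B'$. It shows that the limits vanish on $B(z_0+2\delta,\delta/2)$. Being analytic, they vanish on $\bar B_3$. Thus $r_n\to f$ uniformly on $K\cap\bar B_3$.

Multiplying $r_n-f$ by suitable cutoff functions, we get continuous functions $e_n$ on $\C$ with $\|e_n\|_\infty\to0$ and $f+e_n=r_n$ near $K\cap\bar B_3$. Take $\varphi\in C_c^\infty(B_3)$ with $\varphi=1$ on $B_1$, and set
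\[
f_n=f+\varphi e_n-T(e_n\db\varphi).
\]
Then $\db f_n=\varphi\,\db(f+e_n)$, so $f_n$ is analytic off a compact subset of $B_3\setminus K$. Also $f_n(\infty)=0$, and $f_n\to f$ uniformly on $\C$ by (1-1). Hence $|f'(\infty)|\le\gamma(B_3\setminus K)$. This proves (3-1), and so $A(K)=R(K)$.

Finally, suppose that $HP(q_1,\dots,q_N,K)=C(K)$. Every function in this space satisfies $\db^{M+1}f=0$ on $\Int K$ in the sense of distributions. As $\bar z^{M+1}$ belongs to it, $\Int K$ is empty. Therefore $C(K)=A(K)$, and $A(K)=R(K)$ by the first part.
\end{proof}

\end{document}
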